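\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathscr O}
\newcommand{\II}{\mathscr I}
\newcommand{\BB}{\mathbf B}
\newcommand{\ol}{\overline}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{K\"ahler--Einstein metrics on Moishezon twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Moishezon twistor space whose half-anticanonical system is at least a pencil is isomorphic in codimension one to a K-polystable log terminal Fano threefold. It therefore carries a canonical K\"ahler--Einstein metric outside finitely many curves. This applies, on $n\CP^2$ for every $n$, to the twistor spaces of LeBrun, of Campana--Kreussler and of Joyce metrics, to the generalized LeBrun spaces, and to all spaces of double solid type. The same holds, whatever the dimension of the half-anticanonical system, if the stable base locus contains no real curve.
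\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Hitchin \cite{Hi81}, only two compact twistor spaces are K\"ahler: the projective space and the flag manifold. Both are Fano and K\"ahler--Einstein. Moishezon twistor spaces, on the other hand, are abundant. Those over $2\CP^2$ and $3\CP^2$ were described by Poon \cite{P86,P92} and Kreussler--Kurke \cite{KK92}. Examples over every $n\CP^2$ were found by LeBrun \cite{LB91} and Campana--Kreussler \cite{CK98}, and further ones arise from the metrics of Joyce \cite{J95,F00}.

In \cite{Ho1} Honda studied a family of twistor spaces which are bimeromorphic to double covers of a scroll, and discussed how its moduli space can be partially compactified. He later completed the classification of the Moishezon twistor spaces whose half-anticanonical system $|F|$ is at least a pencil \cite{Ho3}. The resulting projective models depend on the family and on a choice of linear system. For $n\ge4$ one has $(-K_Z)^3\le0$, so that no multiple of $|F|$ is free, and the link with the two Einstein examples seems to be lost.

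The purpose of this paper is to restore this link for all these spaces at once. The main result (Theorem \ref{thm:main}) is as follows. {\em Let $Z$ be a Moishezon twistor space. Suppose that $\dim|F|\ge1$, or that no real curve lies in the stable base locus of $F$. Then
$$X=\operatorname{Proj}\bigoplus_{k\ge0}H^0(Z,kF)$$
is a K-polystable log terminal Fano threefold, and $Z\dashrightarrow X$ is an isomorphism in codimension one. In particular $Z$ has a canonical K\"ahler--Einstein metric outside finitely many curves.} So for these spaces the obstruction found by Hitchin is confined to a set of codimension two. The theorem also places the anticanonical models of each given volume in one projective moduli space.

The proof uses no defining equations. By a theorem of Zhuang \cite{Zh}, it is enough to test K-polystability on real valuations. A twistor space has no real points, and its real divisors are proportional to $F$. Hence only valuations centered on real curves matter. A parity argument shows that the center of a destabilizing valuation would lie on a real member of $|F|$, and the twistor lines in that member then give a contradiction.

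Several of these ideas have precedents. The use of multiplier ideals for K\"ahler--Einstein metrics goes back to Nadel \cite{Na}. The absence of real points was exploited for smooth Fano threefolds by Abban, Cheltsov, Kishimoto and Mangolte \cite{ACKM}. Congruences for Euler characteristics like Lemma \ref{lem:parity} are studied in \cite{ELW}, and the estimates by adjunction follow the method of Abban and Zhuang \cite{AZ}. When $n=2$, or $n=3$ and $|F|$ is free, $X$ is a singular intersection of two quadrics or a singular quartic double solid; K-stability of such threefolds is treated in \cite{SS,ADL}.

One case is not settled here: that of a Moishezon twistor space with $h^0(F)\le1$ which has a real curve in its stable base locus. Such a space would lie outside the classification in \cite{Ho3}.

In Section \ref{s:model} we construct the model $X$ and reduce its K-polystability to an inequality for valuations centered on real curves. Section \ref{s:find} finds a member of $|F|$ through the center (Proposition \ref{prop:find}), and Section \ref{s:est} proves the inequality for centers lying on such a member (Proposition \ref{prop:key}). The spaces of Campana and Kreussler do have a real base curve, and they are treated in Section \ref{s:CK}. In Section \ref{s:KE} we assemble these results and discuss moduli.

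\medskip\noindent{\bf Notation.}
$F$ is the natural square root of $-K_Z$, and members of $|F|$ are called fundamental divisors. The real structure is denoted by $\sigma$; it has no fixed point and lifts to an anti-linear involution of $F$. `Real' means compatible with $\sigma$, and a {\em real curve} is an irreducible $\sigma$-invariant curve. The degree of a divisor is its intersection number with a twistor line. We put $R_k=H^0(Z,kF)$, $N_k=\dim R_k$ and $R=\bigoplus_kR_k$. The stable base locus is $\BB=\bigcap_{k>0}\Bs|kF|$, and a {\em real base curve} is a real curve contained in $\BB$. We write klt and lc for Kawamata log terminal and log canonical.

\section{The anticanonical model}\label{s:model}

\subsection{Fundamental divisors}
Throughout, $Z$ is a Moishezon twistor space. By \cite{C91,LP92} its base is homeomorphic to $n\CP^2$, we have $H^q(\OO_Z)=0$ for $q>0$, and a real effective divisor of degree $2k$ belongs to $|kF|$. Every real divisor has even degree. The Riemann--Roch formula \cite{Hi81} gives $\chi(F)=10-2n$. The self-dual structure is of positive type \cite{P88}, so if $n\le1$ then $Z$ is $\CP^3$ or the flag manifold \cite{P86}. We shall use the following two known results.

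\begin{proposition}[\cite{P92,PP94}]\label{prop:S}
Let $S\in|F|$ be real.
\begin{enumerate}
\item[(i)] If $S$ is irreducible, it is a smooth rational surface with $F|_S=-K_S$ and $K_S^2=8-2n$. It has a ruling $S\to\CP^1$ with a circle of real fibers, and these are exactly the twistor lines in $S$.
\item[(ii)] Otherwise $S=D+\ol D$, where $D$ and $\ol D$ are smooth and meet transversally along a twistor line $L$. The system $|L|$ on $D$ exhibits $D$ as an $n$-fold blowup of $\CP^2$. If $\varepsilon_1,\dots,\varepsilon_n$ are the exceptional classes, then $F|_D=2L-\varepsilon_1-\dots-\varepsilon_n$.
\end{enumerate}
\end{proposition}

In case (i), a real curve $\Gamma\subset S$ which is not a twistor line is not contained in a fiber. Since $\sigma$ acts freely on its intersection with a twistor line $L\subset S$, we have
\begin{equation}\label{eq:two}
\Gamma\cdot L\ge2=-K_S\cdot L .
\end{equation}
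In case (ii), the only real curve in $S$ is $L$.

\begin{proposition}\label{prop:class}
Suppose $\dim|F|\ge1$. Then either $\Bs|F|$ contains no real curve, or $\dim|F|=2$ and $\Bs|F|$ is a smooth real rational curve $C_0$ with $F\cdot C_0<0$.
\end{proposition}

This summarizes \cite{P86,P92,KK92,Kr99,CK98,Ho2}; see the account in \cite[Section 1.1]{Ho3}. If $n\le3$ or $\dim|F|\ge3$, then either $|F|$ is free, or $Z$ is a LeBrun space and the base locus is a pair of conjugate curves. If $\dim|F|=1$, the base locus is a cycle of rational curves, none of which is real \cite[Proposition 3.1]{HK}. The remaining spaces form the second alternative. We call them {\em Campana--Kreussler spaces}.

\subsection{A parity constraint}
\begin{lemma}\label{lem:emb}
For all sufficiently divisible $m$, the system $|mF|$ is an embedding outside a set of dimension at most one, and $\Bs|mF|=\BB$.
\end{lemma}
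\begin{proof}
Let $p:Y\to Z$ be a modification with $Y$ projective, and let $H$ be very ample on $Y$. The real divisor $p_*H+\sigma(p_*H)$ belongs to some $|mF|$. The sums of members of $p_*|H|$ and of its conjugate embed the open set over which $p$ and its conjugate are isomorphisms. The complement of this set has codimension at least two. The last assertion is standard.
\end{proof}

In particular $F$ is big, and so is its restriction to any prime divisor. We fix such an $m\ge3$. Let $\Delta\sim_\QQ cF$ be a real effective $\QQ$-divisor, and let $j>c$ be an integer. Choose a projective log resolution $p:Y\to Z$ of $\Delta$ and $|mF|$. Write $p^*|mF|=|P|+N$ with $P$ free, and put
$$\II_j(\Delta)=p_*\OO_Y\Big(K_{Y/Z}-\Big\lfloor p^*\Delta+\frac{j-c}{m}N\Big\rfloor\Big).$$
This multiplier ideal does not depend on $p$, so it is real. Outside $\BB$ it is the multiplier ideal of $\Delta$. Since $P$ is nef and big and $K_Z=-2F$, the Kawamata--Viehweg theorem on $Y$ and local vanishing \cite[Section 9.4]{La} give
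\begin{equation}\label{eq:nadel}
H^q\big(Z,(j-2)F\otimes\II_j(\Delta)\big)=0\qquad(q>0).
\end{equation}

\begin{lemma}\label{lem:parity}
Let $\mathscr F$ be a real coherent sheaf on $Z$ whose support has dimension at most one. Then $\chi(\mathscr F)$ modulo $2$ depends only on the lengths of $\mathscr F$ at the generic points of real curves. It is even if the support contains no real curve.
\end{lemma}
\begin{proof}
A real sheaf with finite support has even length, because $\sigma$ has no fixed point. We can filter $\mathscr F$ by real subsheaves so that each quotient has finite support, or is torsion free on a real curve, or is torsion free on a union $C\cup\ol C$ with $C\ne\ol C$. In the last case the quotient agrees, up to real sheaves of finite support, with a direct sum of two conjugate sheaves. So its Euler characteristic is even. A real torsion free sheaf of rank $r$ on a real curve $C$ is isomorphic to $\OO_C^{\oplus r}$ over the field of real meromorphic functions on $C$. The two sheaves thus differ by real sheaves of finite support, and the Euler characteristic is congruent to $r\chi(\OO_C)$.
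\end{proof}

\subsection{Construction of the model}
\begin{proposition}\label{prop:fano}
Suppose $\II_2(0)=\OO_Z$. Then $R$ is finitely generated, and $X=\operatorname{Proj}R$ is a klt Fano threefold defined over $\RR$. The map $Z\dashrightarrow X$ is an isomorphism in codimension one.

The hypothesis holds if $Z$ has no real base curve.
\end{proposition}
\begin{proof}
For a general $B\in|mF|$ and a small rational $\epsilon>0$, the pair $(Z,\frac{2+\epsilon}{m}B)$ is klt, and its log canonical class is $\epsilon F$. Pull it back to a projective log resolution and discard the negative part of the boundary. This does not change the log canonical ring. Hence $R$ is finitely generated by \cite{BCHM}.

By Lemma \ref{lem:emb}, $Z\dashrightarrow X$ is an isomorphism at the generic point of every divisor of $Z$. Let $F_X$ be the ample $\QQ$-divisor on $X$ for which $H^0(X,kF_X)=R_k$ when $k$ is divisible. Suppose that a prime divisor $G\subset X$ were exceptional over $Z$. Then every section of $kF_X+G$ would define an element of $R_k$, which contradicts the ampleness of $F_X$ for large $k$. So the map is an isomorphism in codimension one, and $-K_X\sim_\QQ2F_X$ is ample. The pair $(Z,\frac2mB)$ is klt with $\QQ$-trivial log canonical class, so its transform on $X$ is klt too. Thus $X$ is klt. The real sections define a real form of $X$.

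Finally suppose that there is no real base curve. If $\II_2(0)\neq\OO_Z$, then \eqref{eq:nadel} shows that all cohomology groups of $\II_2(0)$ vanish, so that $\chi(\OO_Z/\II_2(0))=1$. As the quotient is supported in $\BB$, this contradicts Lemma \ref{lem:parity}.
\end{proof}

\subsection{Real valuations}
In this subsection we assume $\II_2(0)=\OO_Z$. Let $v=\ord_G$, where $G$ is a prime divisor on some model of $Z$, and let $A(v)$ be its log discrepancy over $Z$. For $f\in R_k$ we compute $v(f)$ in a local trivialization of $F$ on $Z$. Let $\mu(v)$ and $t(v)$ be the infimum and the supremum of $v(f)/k$ over all $k>0$ and all non-zero $f\in R_k$. Put
$$e(v)=\lim_{k\to\infty}\frac1{kN_k}\sum_{j\ge1}\dim\{f\in R_k\mid v(f)\ge j\}.$$
The sum equals $\sum v(f_i)$ for any basis $\{f_i\}$ adapted to the filtration by $v$. Recall that any two filtrations of a finite dimensional space have a common adapted basis. If $v$ is real, its filtration is defined over $\RR$, and we may work with real sections.

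On $X$, the log discrepancy of $v$ is $A(v)-2\mu(v)$. The expected order of vanishing of $-K_X$ along $v$, usually written $S_X(v)$, is $2e(v)-2\mu(v)$. So the invariant $\beta_X(v)$ of Fujita and Li, which is the difference of these two numbers, is $A(v)-2e(v)$.

If the center of $v$ is not contained in $\BB$, then $\mu(v)=0$. In this case Fujita's inequality \cite{Fj} (see also \cite{BJ}) reads
\begin{equation}\label{eq:fujita}
e(v)\le\tfrac34\,t(v).
\end{equation}

\begin{proposition}\label{prop:crit}
If $2e(v)<A(v)$ for every real $v$ whose center on $Z$ is a curve, then $X$ is K-polystable.
\end{proposition}
\begin{proof}
Zhuang's theorem \cite[Theorem 1.1 and Corollary 4.14]{Zh} says that a klt Fano variety over $\RR$ is K-polystable over $\CC$ if $\beta>0$ for every geometrically irreducible divisor over it. These divisors correspond to the real $v$. The center of a real $v$ on $Z$ is irreducible and real, so it is not a point. If it is a divisor $B\in|jF|$, then $v=\ord_B$ and $A(v)=1$. The sections of $kF$ vanishing to order $i$ along $B$ form a copy of $R_{k-ij}$, and $N_k$ is asymptotic to a constant times $k^3$. Hence $e(v)=\int_0^{1/j}(1-jx)^3dx=1/(4j)$, and $\beta_X(v)>0$.
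\end{proof}

We also record a local estimate.

\begin{lemma}\label{lem:local}
Let $v$ be centered on a curve $C$ in a smooth threefold. Near a general point of $C$, let $D$ be a smooth surface containing $C$, and let $f$ be a function whose restriction to $D$ vanishes to finite order $w$ along $C$. Then
$$v(f)\le w\,\big(A(v)-v(D)\big).$$
In particular $v(f)\le\mult_C(f)\,(A(v)-1)$.
\end{lemma}
\begin{proof}
We may assume $w>0$. By inversion of adjunction, the boundary $D+\frac1w\operatorname{div}(f)$ is lc at a general point of $C$. This is the first inequality. For the second, choose $D$ general.
\end{proof}

\section{Finding a fundamental divisor through the center}\label{s:find}
The next proposition does not assume that $|F|$ is non-empty.

\begin{proposition}\label{prop:find}
Suppose that $Z$ has no real base curve. Let $v$ be a real valuation centered on a curve $C$, with $2e(v)\ge A(v)$. Then $C$ lies on a real fundamental divisor.
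\end{proposition}
\begin{proof}
By \eqref{eq:fujita} we have $t(v)>A(v)/2$. Hence there is a real effective divisor $\Delta\sim_\QQ cF$ with $c<2$ and $v(\Delta)\ge A(v)$.

Suppose that a component of $\Delta$ has coefficient at least one. Together with its conjugate, if that is different, it forms a real divisor $B\le\Delta$. Since $c<2$, we have $B\in|F|$. If $C\subset B$ we are done. If not, replace $\Delta$ by $\Delta-B$. This does not change $v(\Delta)$, and now $c<1$, so that no component has coefficient at least one. We may therefore assume $\lfloor\Delta\rfloor=0$.

Put $\II_2=\II_2(\Delta)$ and $\II_3=\II_3(\Delta)$. Both ideals define subschemes of dimension one which contain $C$. By \eqref{eq:nadel}, all cohomology groups of $\II_2$ vanish, and so
$$\chi(\OO_Z/\II_2)=1 .$$
The two ideals coincide outside $\BB$, hence at the generic point of every real curve. So Lemma \ref{lem:parity} shows that $\chi(F\otimes\OO_Z/\II_3)$ is odd. Using \eqref{eq:nadel} again, we find that
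$$h^0(F\otimes\II_3)=(10-2n)-\chi(F\otimes\OO_Z/\II_3)$$
is odd. Thus $F\otimes\II_3$ has a non-zero real section, and this section vanishes on $C$.
\end{proof}

\section{Valuations centered on a fundamental divisor}\label{s:est}
In this section we assume $n\ge2$ and $\II_2(0)=\OO_Z$.

\subsection{Orders of vanishing along a real curve}
\begin{lemma}\label{lem:line}
Let $S\in|F|$ be real and irreducible, and let $L\subset S$ be a twistor line. If $-K_S-L$ is big, then $L$ lies on a reducible real fundamental divisor.
\end{lemma}
\begin{proof}
Let $-2K_S-2L=P+N$ be the Zariski decomposition. It is real by uniqueness. We claim that $N$ contains no real curve. Suppose that $\Gamma$ is one, with coefficient $\nu$. As $\Gamma^2<0$, it is not a twistor line. By $P\cdot\Gamma=0$, adjunction and \eqref{eq:two},
$$\nu\,\Gamma^2\le N\cdot\Gamma=-2K_S\cdot\Gamma-2L\cdot\Gamma\le2(\Gamma^2+2)-4=2\,\Gamma^2 .$$
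So $\nu\ge2$, and then $P\cdot L\le4-\nu\,\Gamma\cdot L\le0$. This is impossible, as $P$ is nef and big and $L$ moves in a pencil.

By the Kawamata--Viehweg theorem on surfaces, the divisor
$$K_S+\lceil P\rceil=-K_S-2L-\lfloor N\rfloor$$
has no higher cohomology. By the claim and Lemma \ref{lem:parity}, its Euler characteristic is congruent modulo $2$ to
$$\chi(-K_S-2L)=K_S^2-5=3-2n .$$
Hence $-K_S$ has a non-zero real section vanishing doubly along $L$. As $H^1(\OO_Z)=0$, it extends to a real section $s'$ of $F$.

Let $s$ be a real equation of $S$. Along $L$ the differential $ds'$ vanishes on the tangent bundle of $S$. So it is a constant multiple $c\,ds$, with $c\in\RR$. The non-zero section $s'-cs$ then defines a real fundamental divisor which is singular along $L$. By Proposition \ref{prop:S} it is reducible.
\end{proof}

Now let $C\not\subset\BB$ be a real curve lying on a real fundamental divisor $S$. We choose $S$ to be reducible if this is possible. Let $r\in\{1,2\}$ be the number of components of $S$, and let $D$ be one of them. Thus $D$ is a smooth surface containing $C$. Let $V_k$ be the image of $R_k$ in $H^0(D,kF)$. For a non-zero $f\in V_k$, let $w(f)$ be its order along $C$.

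Fix a general point $z\in C$. Let $w'(f)$ be the order at $z$ of the leading coefficient of $f$ along $C$, and let $\Omega\subset\RR^2$ be the closure of the set of all points $\frac1k(w(f),w'(f))$. This is the Okounkov body of $V_\bullet$. It is compact and convex, and it has interior points by Lemma \ref{lem:emb}. Let $b$ be the first coordinate of its barycenter. The points coming from $V_k$ become equidistributed in $\Omega$ (see \cite{Bo}), so that
\begin{equation}\label{eq:bary}
\sum_{j\ge1}\dim\{f\in V_k\mid w(f)\ge j\}=(b+o(1))\,k\dim V_k .
\end{equation}

\begin{proposition}\label{prop:bary}
We have $b\le2/3$. If $r=2$, then $b<2/3$.
\end{proposition}
\begin{proof}
Write $(x,y)$ for the coordinates on $\RR^2$. Since $C\not\subset\BB$, the body $\Omega$ meets the line $x=0$. By Minkowski's inequality for centroids, a convex body in the strip $0\le x\le1$ which meets this line satisfies $b\le2/3$. Equality holds only for a triangle with one side on $x=1$.

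Let $r=1$. It suffices to show $w(f)\le k$ for $f\in V_k$. If $C$ is not a twistor line, this follows from \eqref{eq:two} by intersecting $\operatorname{div}(f)$ with $L$. Let $C=L$ be a twistor line, and suppose $w(f)>k$. Then $-K_S-xL$ is $\QQ$-effective for some $x>1$. Since $-K_S=F|_S$ is big, $-K_S-L$ is big. By Lemma \ref{lem:line} this contradicts our choice of $S$.

Let $r=2$, so that $C=L=D\cap\ol D$. Put $w=w(f)$, and divide $f$ by the $w$-th power of the equation of $L$. By Proposition \ref{prop:S}(ii) the quotient may be regarded as a section of
$$(2k-w)L-k\varepsilon_1-k\varepsilon_2$$
on the surface obtained from $\CP^2$ by the first two blowups. Intersecting with the nef class $L-\varepsilon_1$ gives $w\le k$. On this surface $L-\varepsilon_1-\varepsilon_2$ is the class of a $(-1)$-curve $\ell$, also when the two points are infinitely near. The class displayed above has degree $-w$ on $\ell$, so it has $w\ell$ as a fixed part. Since $z\notin\ell$ and $\ell\cdot L=1$, we get $w'(f)\le2k-2w$. Thus $\Omega$ lies in the triangle $x\ge0$, $0\le y\le2(1-x)$, which meets $x=1$ in a single point. Hence $b<2/3$.
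\end{proof}

\subsection{The estimate}
\begin{proposition}\label{prop:key}
Let $v$ be a real valuation whose center is a curve $C\not\subset\BB$ lying on a real fundamental divisor. Then $2e(v)<A(v)$.
\end{proposition}
\begin{proof}
Choose $S$ and $D$ as above, and let $s$ be a real equation of $S$. Since $v$ is real, $v(s)=r\,v(D)>0$. A real section which vanishes on $D$ also vanishes on $\ol D$, so it is divisible by $s$.

Let $l$ be large. Choose a real basis of $R_l$ which is adapted both to $v$ and to the order of divisibility by $s$. It consists of elements $s^{l-k}f$ with $0\le k\le l$ and $f\in\mathcal B_k$, where $\mathcal B_k\subset R_k$ represents a basis of $R_k/sR_{k-1}$. Put $d_k=\#\mathcal B_k=N_k-N_{k-1}$. Summation by parts gives
\begin{equation}\label{eq:sums}
\sum_{k\le l}(l-k)\,d_k=\big(\tfrac14+o(1)\big)\,lN_l,\qquad
\sum_{k\le l}k\,d_k=\big(\tfrac34+o(1)\big)\,lN_l .
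\end{equation}

We claim that
\begin{equation}\label{eq:wsum}
\sum_{f\in\mathcal B_k}w(f|_D)\le(b+o(1))\,k\,d_k+O(k^2).
\end{equation}
If $r=1$, the restrictions form a basis of $V_k$, and this follows from \eqref{eq:bary}. If $r=2$, they are linearly independent over $\RR$. So the left side is at most twice the left side of \eqref{eq:bary}. It remains to see that $d_k=2\dim V_k+O(k)$. Let $I$ and $\ol I$ be the prime ideals of $D$ and $\ol D$ in $R$. We have an exact sequence
$$0\longrightarrow R/sR\longrightarrow R/I\oplus R/\ol I\longrightarrow R/(I+\ol I)\longrightarrow0 .$$
The last algebra is finitely generated, and its Krull dimension is at most two because $D$ and $\ol D$ are distinct divisors on $X$. Its Hilbert function is therefore $O(k)$. This proves \eqref{eq:wsum}.

By Lemma \ref{lem:local},
$$v(s^{l-k}f)\le(l-k)\,v(s)+w(f|_D)\big(A(v)-v(D)\big).$$
Sum this over the basis, divide by $lN_l$, and use \eqref{eq:sums} and \eqref{eq:wsum}. In the limit we obtain
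$$2e(v)\le\frac r2\,v(D)+\frac{3b}2\,\big(A(v)-v(D)\big).$$
Here $A(v)>v(D)>0$, since $D$ is smooth and the center is a curve on $D$. If $r=1$, then $3b/2\le1$, and the right side is at most $A(v)-\frac12v(D)$. If $r=2$, then $3b/2<1$, and the right side is again less than $A(v)$.
\end{proof}

\section{The twistor spaces of Campana and Kreussler}\label{s:CK}
Now let $Z$ be a Campana--Kreussler space with base curve $C_0$. Proposition \ref{prop:find} does not apply, and we use the conic bundle structure of \cite{CK98} instead. We first derive the form of it that we need.

\subsection{The conic bundle}
Since $F\cdot C_0<0$, the curve $C_0$ is not a twistor line. Hence every real $S\in|F|$ is irreducible. On such an $S$, the system $|-K_S|$ is a pencil with base locus $C_0$. By \eqref{eq:two} we have $C_0\cdot L=2$, and the moving part of the pencil is composed of fibers. So $|-K_S|=C_0+|L|$. It follows that $F\cdot C_0=K_S^2-2=6-2n$, and hence $n\ge4$. Put
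$$a=2n-5\ge3 .$$

Let $Y\to Z$ be the blowup of $C_0$, with exceptional divisor $E$, and put $H=F-E$. Then $K_Y=-2H-E$. On the strict transform of a real $S$ the net $|H|$ cuts out $|L|$. So it is free, and defines a morphism $g:Y\to\CP^2$. The real fundamental divisors correspond to the real lines. Every point of $\CP^2$ lies on a real line, so every fiber of $g$ is a fiber of the ruling of some $S$. As $E$ meets $S$ in the irreducible bisection $C_0$, the map $E\to\CP^2$ is finite of degree two.

Thus $H|_E$ is ample, has square two, and has degree one on the fibers of $E\to C_0$. This forces $E\simeq\CP^1\times\CP^1$. Write $\OO(x,y)$ for the line bundle of degree $x$ on the fibers of $E\to C_0$ and of degree $y$ on the curves $\psi$ of the other ruling. Since $F\cdot\psi=1-a$, we have
\begin{equation}\label{eq:HE}
H|_E=\OO(1,1),\qquad E|_E=\OO(-1,-a).
\end{equation}
In particular $aH+E$ is nef.

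\begin{lemma}\label{lem:CK}
The strict transform of a member of $|kF|$ belongs to $|kH+jE|$ for some $j$ with $0\le j\le k/a$. For $1\le j\le k/a$, the restriction map
$$H^0(Y,kH+jE)\longrightarrow H^0\big(E,\OO(k-j,k-aj)\big)$$
is surjective. Moreover $\II_2(0)=\OO_Z$ when $m$ is sufficiently divisible.
\end{lemma}
\begin{proof}
The strict transform has non-negative degree on a general fiber of $g$ and on a general curve $\psi$. This gives the bounds on $j$. For $1\le j\le k/a$ the class
$$kH+(j-1)E-K_Y=(k+2)H+jE$$
is nef, and it is big because $H+E=F$ is big. So $H^1(Y,kH+(j-1)E)=0$ by the Kawamata--Viehweg theorem, applied on a projective model of $Y$. This gives the surjectivity.

For the last assertion, let $v$ be any divisorial valuation with center in $C_0$. Since $|H|$ is free, the order of $|mF|$ along $v$ is at most $m\,v(E)$. For $v=\ord_E$ it is strictly smaller, by the surjectivity just proved. On the other hand $A(v)=A_Y(v)+v(E)\ge2v(E)$, with equality only for $v=\ord_E$. So the pair $(Z,\frac2m|mF|)$ is klt.
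\end{proof}

\subsection{Estimates for real valuations}
\begin{proposition}\label{prop:CK1}
If $v$ is a real valuation with center $C_0$, then $2e(v)<A(v)$.
\end{proposition}
\begin{proof}
The center of $v$ on $Y$ is either $E$ or a real curve $\Lambda\subset E$. No curve $\psi$ is real, since $H\cdot\psi=1$ whereas a real line bundle has even degree on a real curve. Hence $\Lambda\cdot\psi\ge1$. The sections of $\OO(x,y)$ vanishing to order $i$ along $\Lambda$ therefore form a space of dimension at most $(x+1)(y-i+1)$. Summing over $1\le i\le y$, we see that the average order along $\Lambda$ of any basis of $H^0(\OO(x,y))$ is at most $y/2$.

Choose a basis of $R_k$ adapted to $v$ and to $\ord_E$. If a basis element $f$ has order $k-j$ along $E$, let $f'\in H^0(Y,kH+jE)$ be its quotient by the equation of $(k-j)E$. By Lemma \ref{lem:local} on $Y$,
$$v(f)\le(k-j)\,v(E)+\ord_\Lambda(f'|_E)\,\big(A_Y(v)-v(E)\big),$$
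where the last term is absent if the center is $E$. By Lemma \ref{lem:CK}, for each $j\ge1$ the restrictions $f'|_E$ form a basis of $H^0(\OO(k-j,k-aj))$. So their average order along $\Lambda$ is at most $k/2$. There are only $O(k^2)$ elements with $j=0$, and they do not affect the limit. Each $j\in[1,k/a]$ occurs $(k-j+1)(k-aj+1)$ times, so the average of $(k-j)/k$ tends to a number $\theta<1$. We conclude that
$$2e(v)\le2\theta\,v(E)+A_Y(v)-v(E)<A_Y(v)+v(E)=A(v).\qedhere$$
\end{proof}

\begin{proposition}\label{prop:CK2}
If $v$ is a real valuation centered on a curve $C\ne C_0$, then $2e(v)<A(v)$.
\end{proposition}
\begin{proof}
We have $C\not\subset\BB$. By Proposition \ref{prop:key} we may assume that $C$ lies on no real fundamental divisor. Then $g(C)$ is a curve of degree at least two. By \eqref{eq:fujita} it is enough to prove $t(v)<\frac23A(v)$.

The invariant $t(v)$ can be computed with real sections, and both $v$ and the degree are additive. So we need only bound $v(B)/k$ for $B\in|kF|$ containing $C$, where $B$ is a real prime divisor or the sum of two distinct conjugate prime divisors. Let $B_Y\in|kH+jE|$ be the strict transform of $B$.

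Suppose $j=0$. Then $B_Y$ is the pullback of a plane curve of degree $k$ containing $g(C)$, so $k\ge2$. Since $B_Y$ is reduced, a general real $S\in|F|$ meets it in a reduced union of fibers of the ruling of $S$. This is a normal crossing curve. By inversion of adjunction, $(Z,B)$ is lc at a general point of $C$. Hence $v(B)/k\le A(v)/2$.

Suppose $j>0$. Then every component of $B_Y$ dominates $\CP^2$. So the fiber $\Phi$ of $g$ through a general point of $C$ has no component in $B_Y$, and
$$\mult_CB\le B_Y\cdot\Phi=2j\le\frac{2k}a\le\frac{2k}3 .$$
By Lemma \ref{lem:local}, $v(B)/k\le\frac23(A(v)-1)$.

Therefore $t(v)\le\max\{\frac12A(v),\frac23(A(v)-1)\}<\frac23A(v)$.
\end{proof}

\section{K\"ahler--Einstein metrics and moduli}\label{s:KE}

\subsection{Existence of the metric}
We can now prove the main result. A K\"ahler--Einstein metric on a klt Fano variety is understood in the sense of \cite{BBEGZ}. It has locally bounded potentials, and on the regular locus it is a smooth K\"ahler form with $\operatorname{Ric}\omega=\omega$.

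\begin{theorem}\label{thm:main}
Let $Z$ be a compact Moishezon twistor space. Assume that $\dim|F|\ge1$, or that $Z$ has no real base curve. Then the following hold.
\begin{enumerate}
\item[(i)] The ring $R$ is finitely generated, $X=\operatorname{Proj}R$ is a klt Fano threefold, and $Z\dashrightarrow X$ is an isomorphism in codimension one.
\item[(ii)] $X$ is K-polystable. It is K-stable if $H^0(Z,\Theta_Z)=0$.
\item[(iii)] $X$ has a K\"ahler--Einstein metric $\omega$ with $\sigma^*\omega=-\omega$, and any two K\"ahler--Einstein metrics differ by an element of $\Aut^0(X)$. The form $\omega$ defines a smooth K\"ahler--Einstein metric on the complement of finitely many curves in $Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $n\le1$, then $Z=X$ is a homogeneous Fano manifold and the assertions are classical. Let $n\ge2$. By Proposition \ref{prop:class}, either $Z$ has no real base curve or it is a Campana--Kreussler space. In both cases (i) follows from Proposition \ref{prop:fano}, with the help of Lemma \ref{lem:CK} in the second.

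Let $v$ be a real valuation centered on a curve. In the first case, if $2e(v)\ge A(v)$, then the center lies on a real fundamental divisor by Proposition \ref{prop:find}. This contradicts Proposition \ref{prop:key}. In the second case $2e(v)<A(v)$ by Propositions \ref{prop:CK1} and \ref{prop:CK2}. So $X$ is K-polystable by Proposition \ref{prop:crit}. A vector field on $X$ gives one on $Z$ outside a set of codimension two, hence on all of $Z$. Thus $\Aut(X)$ is finite if $H^0(\Theta_Z)=0$, and then $X$ is K-stable. This proves (ii).

A K-polystable klt Fano variety has a K\"ahler--Einstein metric \cite{Li,LXZ}. The group $\Aut^0(X)$ acts transitively on these metrics, and the stabilizers are maximal compact subgroups \cite{BBEGZ}. Letting $\sigma$ act by $\omega\mapsto-\sigma^*\omega$, we extend this to a transitive action of $\Aut^0(X)\rtimes\langle\sigma\rangle$. Its stabilizers are again maximal compact subgroups. The finite group $\langle\sigma\rangle$ is conjugate into any one of them, so it fixes some metric. The last assertion follows from (i).
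\end{proof}

For example, the double solid twistor spaces of \cite{Ho1} satisfy $\dim|F|=1$ and $H^0(\Theta_Z)=0$. Their anticanonical models are therefore K-stable for every $n$. The K\"ahler--Einstein metric is then unique, and so it is an invariant of the self-dual conformal structure.

\subsection{Compactification of the moduli spaces}
The partial compactifications discussed in \cite{Ho1} are obtained by attaching particular families of twistor spaces. Theorem \ref{thm:main} gives a projective compactification on the level of anticanonical models, and it is defined in the same way for every family.

\begin{corollary}
Consider the twistor spaces in Theorem \ref{thm:main}, with $n$ arbitrary.
\begin{enumerate}
\item[(i)] For each $V>0$, the anticanonical models with $(-K_X)^3=V$ define points of one projective variety, all of whose points represent K\"ahler--Einstein Fano threefolds of volume $V$.
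\item[(ii)] For each $\epsilon>0$, the anticanonical models with $(-K_X)^3\ge\epsilon$ form a bounded family. In particular $(-K_X)^3$ tends to zero uniformly as $n\to\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
K-polystable klt Fano threefolds of volume $V$ are parametrized by a projective moduli space \cite{LXZ}, which gives (i). By Jiang's theorem \cite{Ji}, K-semistable klt Fano threefolds of volume at least $\epsilon$ form a bounded family. In a bounded family the rank of the divisor class group is bounded. For our $X$ this rank is that of $\operatorname{Pic}Z$, namely $n+1$. This gives (ii).
\end{proof}

We do not determine here which Fano threefolds occur on the boundary in (i). It would be interesting to compare them with the degenerations of the self-dual metrics.

\end{document}
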